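# A short proof of strong order 1/2 for the Euler scheme with bounded measurable drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dareiotis, Gerencsér and Lê proved that the Euler–Maruyama scheme has strong error $O(n^{-1/2+\varepsilon})$ when the drift is bounded and measurable and the diffusion coefficient is uniformly elliptic with two bounded derivatives. We give a short, self-contained proof based on explicit Gaussian integrals and the Taylor expansion of one polynomial. The proof needs only a Lipschitz diffusion coefficient, and it gives the optimal bound $O(n^{-1/2})$.

## 1. Introduction

Let $B$ be a $d$-dimensional $(\mathcal F_t)$-Brownian motion and let $\kappa_n(t)=\lfloor nt\rfloor/n$. On $[0,1]$ consider
$$
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad
dX^n_t=b(X^n_{\kappa_n(t)})\,dt+\sigma(X^n_{\kappa_n(t)})\,dB_t,
$$
with $X_0=X_0^n=x_0\in\mathbb R^d$. We assume that $b:\mathbb R^d\to\mathbb R^d$ is Borel, that $\sigma:\mathbb R^d\to\mathbb R^{d\times d}$, and that for some $\lambda,\Lambda>0$ and all $x,y$,
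$$
|b(x)|\le\Lambda,\quad |\sigma(x)|\le\Lambda,\quad |\sigma(x)-\sigma(y)|\le\Lambda|x-y|,\quad a(x):=\sigma\sigma^*(x)\ge\lambda^2\,\mathrm{Id}.\tag{A}
$$

**Theorem.** *Assume* (A). *For every $p\in(0,\infty)$ there is $C=C(d,p,\lambda,\Lambda)$ such that, for all $n\ge1$,*
$$
\Big(\mathbb E\sup_{t\in[0,1]}|X_t-X^n_t|^p\Big)^{1/p}\le Cn^{-1/2}.
$$

### Previous results

Veretennikov [13] proved that the equation has a unique strong solution. Gyöngy and Krylov [8] proved that $X^n\to X$ in probability. Dareiotis and Gerencsér [3] obtained the rate $1/2-\varepsilon$ for additive noise, with $b$ Dini continuous or $d=1$. Butkovsky, Dareiotis and Gerencsér [2] obtained it for multiplicative noise and Hölder drift.

The main theorem of Dareiotis, Gerencsér and Lê [4, Theorem 1.2] is the statement above with $n^{-1/2+\varepsilon}$ in place of $n^{-1/2}$, for $\sigma$ with two bounded derivatives. Its proof has two parts:

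- a quadrature estimate, which uses stochastic sewing, Schauder estimates, Girsanov's theorem and a gradient bound from [2] for the law of the scheme;
- a stability estimate, which uses parabolic $L^q$ theory, maximal functions, density bounds, Khasminskii's lemma and a quantitative localisation.

Lê and Ling [12] extended this method to integrable drifts. When $a$ is Lipschitz, their discretisation error is $n^{-1/2}\log n$. Lê [11] simplified the quadrature estimate for Brownian motion by using the John–Nirenberg inequality, and obtained the bound $(n^{-1}\log n)^{1/2}$ for it in all moments. Wei, Hu, Lv and Yuan [14] obtain the error $n^{-1/2}(\log n)^{3/2}$ for a class of time-dependent Dini drifts.

For drifts of positive Hölder or Sobolev regularity, $\sqrt n(X-X^n)$ converges in law [5]. The remark closing Section 2 of [5] leaves open whether $\sqrt n$ is the right normalisation for bounded measurable drift.

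### What is new

Our proof uses none of the tools just listed, and it has no separate quadrature step. Beyond calculus and basic measure theory, it uses only Itô's formula, the Burkholder–Davis–Gundy (BDG) inequality and the discrete Gronwall lemma.

The Theorem contains [4, Theorem 1.2], including the dependence of the constant. It also removes the $\varepsilon$ and the assumption on second derivatives of $\sigma$. The order $n^{-1/2}$ cannot be improved even for smooth coefficients [9]. We do not treat the separate result [4, Theorem 1.5] on higher rates for additive noise and Sobolev drift.

### The idea

Write $D=X-X^n$. The classical proof for Lipschitz coefficients fails only at the term
$$\mathbb E\int|D_s|^{p-2}D_s\cdot\big(b(X_s)-b(X^n_{\kappa_n(s)})\big)\,ds.$$
We keep both processes fixed, replace $b$ in this term by an arbitrary function $\phi$ with $|\phi|\le1$, and replace the weight by an arbitrary monomial of degree $p-1$. We then show that the supremum of these expressions is at most a small multiple of itself, plus terms that Gronwall's lemma handles.

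Several ingredients are classical. Applying Itô's formula to a solution of an auxiliary PDE goes back to [15, 13]; see also [6]. We use an approximate solution built from Levi's parametrix [7], a tool applied to Euler schemes in [10]. Absorbing the parametrix error into a supremum over test functions follows Bass and Perkins [1]. Lemma 2 expresses the familiar Zygmund regularity of the gradient of a potential of a bounded function. The square term in (13) plays the same role as in Bernstein's method for gradient estimates.

### Notation

By Jensen's inequality we may assume that $p\ge4$ is an even integer. Put
$$h=1/n,\qquad t_k=kh,\qquad x_k=X_{t_k},\qquad y_k=X^n_{t_k},\qquad \mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_{t_k}].$$
Let $\mathcal L=\frac12a:\nabla^2+b\cdot\nabla$, where $a:\nabla^2=\sum_{i,j}a_{ij}\partial_i\partial_j$. The norm $\|\cdot\|$ is the supremum over all points of $\mathbb R^d$.

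A parameter $\tau\in\{h,2h,\dots,1\}$ will be chosen at the end. Constants $C$ depend only on $d,p,\lambda,\Lambda$. In particular, they do not depend on $h$, $\tau$ or the test function $\phi$.

## 2. An approximate solution of $\mathcal Lu=-\phi$

Let $g_A$ be the centred Gaussian density with covariance $A$. For symmetric $A'$ it satisfies the heat equation
$$
\tfrac{d}{d\theta}\,g_{A+\theta A'}=\tfrac12A':\nabla^2g_{A+\theta A'}.\tag{1}
$$
If $\lambda^2t\,\mathrm{Id}\le A\le\Lambda^2t\,\mathrm{Id}$ and $|w|\le\Lambda\sqrt t$, direct differentiation gives
$$
|z|^i\,|\nabla^jg_A(z+w)|\le C\,t^{(i-j)/2}\,t^{-d/2}e^{-|z|^2/(Ct)},\qquad 0\le i,j\le4.\tag{2}
$$

Fix a continuous $\phi:\mathbb R^d\to\mathbb R$ with $\|\phi\|\le1$. Set $Q_0=\phi$ and, for $0<t\le1$,
$$
Q_t(x)=\int g_{ta(y)}(x-y)\,\phi(y)\,dy,\qquad K_t=(\mathcal L-\partial_t)Q_t.
$$
The substitution $y=x-\sqrt t\,z$ shows that $Q_t\to\phi$ pointwise as $t\downarrow0$. By (1),
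$$
K_t(x)=\int(\mathcal K_{x,y}\,g_{ta(y)})(x-y)\,\phi(y)\,dy,\qquad
\mathcal K_{x,y}:=\tfrac12\big(a(x)-a(y)\big):\nabla^2+b(x)\cdot\nabla.
$$
For fixed $x,y$, the operator $\mathcal K_{x,y}$ has constant coefficients. Since $|a(x)-a(y)|\le C|x-y|$, (1) and (2) give, for $0\le j\le3$,
$$
\|\nabla^jQ_t\|\le Ct^{-j/2},\quad \|\partial_t^2Q_t\|\le Ct^{-2},\quad \|K_t\|\le Ct^{-1/2},\quad \|\partial_tK_t\|\le Ct^{-3/2}.\tag{3}
$$

We use a time integral of $Q_t$ for the diffusion, and its Riemann sum for the scheme. Define
$$
u=\int_0^\tau Q_t\,dt,\qquad \tilde u=h\sum_{0\le jh<\tau}Q_{jh},\qquad \psi=\int_0^\tau K_t\,dt,\qquad F=Q_\tau+\psi-\phi.
$$
Then $u\in C^1$, and
$$
\|\nabla u\|+\|\psi\|\le C\sqrt\tau,\qquad \|u-\tilde u\|\le Ch.\tag{4}
$$
The first bound is immediate from (3). For the second, the trapezoidal rule on $[h,\tau]$ has error at most $h^2\int_h^\tau\|\partial_t^2Q_t\|\,dt\le Ch$. The endpoint terms and the integral over $[0,h]$ are also bounded by $Ch$.

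**Lemma 1.** *For $0\le k<n$,*
$$
\mathbb E_k\,u(x_{k+1})-u(x_k)=\mathbb E_k\int_{t_k}^{t_{k+1}}F(X_s)\,ds,\qquad
\big|\mathbb E_k\,\tilde u(y_{k+1})-\tilde u(y_k)-hF(y_k)\big|\le Ch^{3/2}.
$$

*Proof.* For $0<\delta<\tau$, the function $u^\delta=\int_\delta^\tau Q_t\,dt$ belongs to $C_b^2$, and
$$\mathcal Lu^\delta=Q_\tau-Q_\delta+\int_\delta^\tau K_t\,dt.$$
As $\delta\downarrow0$, we have $u^\delta\to u$ and $\mathcal Lu^\delta\to F$ boundedly at every point. Itô's formula for $u^\delta(X)$ therefore gives the first claim.

Let $\Pi f(x)=\mathbb Ef(x+hb(x)+\sigma(x)B_h)$ be the transition operator of the scheme. For $t\in\{h,2h,\dots,\tau\}$ and fixed $x,y$, put
$$
G(\theta)=g_{(t-\theta)a(y)+\theta a(x)}\big(x-y+\theta b(x)\big),\qquad 0\le\theta\le h.
$$
Covariances add under convolution, and by (1) each derivative in $\theta$ applies $\mathcal K_{x,y}$ to the Gaussian. Hence the integrals of $G(h)$, $G(0)$ and $G'(0)$ against $\phi(y)\,dy$ are $\Pi Q_{t-h}(x)$, $Q_t(x)$ and $K_t(x)$, respectively. This includes the case $t=h$.

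Applying (2) with $(i,j)=(2,4),(1,3),(0,2)$ gives $\int|G''(\theta)|\,dy\le C/t$. By Taylor's formula,
$$
\|\Pi Q_{t-h}-Q_t-hK_t\|\le Ch^2/t\le Ch^2t^{-3/2}.
$$
Sum over $t=h,2h,\dots,\tau$. Since $\sum_jj^{-3/2}<\infty$, we obtain
$$
\Big\|h^{-1}(\Pi\tilde u-\tilde u)-(Q_\tau-\phi)-h\sum_{0<jh\le\tau}K_{jh}\Big\|\le C\sqrt h.
$$
Finally, by (3),
$$
\Big\|h\sum_{0<jh\le\tau}K_{jh}-\psi\Big\|\le\int_0^\tau\min(t,h)\,\|\partial_tK_t\|\,dt\le C\sqrt h.
$$
Thus $\|\Pi\tilde u-\tilde u-hF\|\le Ch^{3/2}$, which gives the second claim. ∎

We have no uniform bound on $\nabla^2u$. The following lemma takes its place.

**Lemma 2.** *Let $x,y,z,\xi\in\mathbb R^d$ and $\Gamma=\nabla u(x)-\nabla u(y)$. Then*
$$
|u(x)-u(y)-\nabla u(z)\cdot(x-y)|\le Cr(r+|\Gamma|),\qquad\text{where } r=|x-y|+|z-y|,\tag{5}
$$
$$
|u(x+\xi)-u(x)-u(y+\xi)+u(y)-\Gamma\cdot\xi|\le Cr|\xi|,\qquad\text{where } r=|x-y|+|\xi|.\tag{6}
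$$

*Proof.* We may assume $r>0$. Write $u=u_1+u_2$, where $u_1=\int_0^{\tau\wedge r^2}Q_t\,dt$. By (3), $\|\nabla u_1\|\le Cr$ and $\|\nabla^3u_2\|\le C/r$. If $q$ is the second-order Taylor polynomial of $u_2$ at $y$, it follows that
$$|\nabla(u-q)|\le Cr\quad\text{on the closed ball of radius $r$ about $y$.}$$
The two expressions
$$
f(x)-f(y)-\nabla f(z)\cdot(x-y)-\big(\tfrac{x+y}2-z\big)\cdot\big(\nabla f(x)-\nabla f(y)\big),
$$
$$
f(x+\xi)-f(x)-f(y+\xi)+f(y)-\big(\nabla f(x)-\nabla f(y)\big)\cdot\xi
$$
are linear in $f$ and vanish on polynomials of degree at most two. So their values at $f=u$ equal their values at $f=u-q$. With the respective choices of $r$, these are bounded in absolute value by $Cr^2$ and $Cr|\xi|$. This proves (6). It also proves (5), since there $|\frac{x+y}2-z|\le r$. ∎

## 3. One time step

Define
$$
D_k=x_k-y_k,\qquad Z_k=(\sqrt h,D_k)\in\mathbb R^{1+d},\qquad \rho_k=|Z_k|,\qquad
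I_k(f)=\int_{t_k}^{t_{k+1}}\big(f(X_s)-f(y_k)\big)\,ds.
$$
These quantities do not depend on $\phi$ or $\tau$. The extra coordinate in $Z_k$ ensures that $\sqrt h\le\rho_k$, which we use throughout. We also put
$$
U_k=u(x_k)-\tilde u(y_k),\qquad \Gamma_k=\nabla u(x_k)-\nabla u(y_k),\qquad \gamma_k=|\Gamma_k|.
$$
By (4) and $h\le\tau$,
$$
|U_k|\le C\sqrt\tau\,\rho_k.\tag{7}
$$

When $k$ is fixed we often omit it, and we write $\Delta U=U_{k+1}-U_k$, and similarly for other sequences. For an $\mathcal F_{t_k}$-measurable $V\ge0$, the notation $\zeta=O(V)$ means
$$\mathbb E_k|\zeta|^\ell\le C_\ell V^\ell\quad\text{for every }\ell\ge1,$$
where $C_\ell$ depends only on $\ell,d,p,\lambda,\Lambda$. By Cauchy–Schwarz, $O(V)\,O(V')=O(VV')$.

Since $b$ and $\sigma$ are bounded, the conditional BDG inequality gives
$$R:=\sup_{t_k\le s\le t_{k+1}}|X_s-y_k|\le|D|+O(\sqrt h)=O(\rho).$$
On $[t_k,t_{k+1}]$, the process $X-X^n$ has drift bounded by $2\Lambda$ and diffusion coefficient bounded by $\Lambda R$. A second application of BDG gives
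$$
\sup_{t_k\le s\le t_{k+1}}|X_s-X^n_s-D_k|=O(\sqrt h\,\rho).\tag{8}
$$
In particular, $\Delta D=O(\sqrt h\,\rho)$. We also have $\mathbb E_k\Delta D=\mathbb E_kI_k(b)$.

**Lemma 3.** *For $0\le k<n$,*
$$
\mathbb E_k\Delta U=\mathbb E_kI_k(\psi-\phi)+O(\tau^{-1/2}h\rho),\tag{9}
$$
$$
\Delta U=O\big(\sqrt h(\rho+\gamma)\big),\qquad \mathbb E_k(\Delta U)^2\ge\tfrac12\lambda^2h\gamma^2-Ch\rho^2,\tag{10}
$$
$$
\sup_{|z-y_k|\le R}|U-\nabla u(z)\cdot D|=O\big(\rho(\rho+\gamma)\big).\tag{11}
$$

*Proof.* Lemma 1 gives $\mathbb E_k\Delta U=\mathbb E_kI_k(F)+O(h^{3/2})$. By (3), $|I_k(Q_\tau)|\le C\tau^{-1/2}hR$. This proves (9).

Let $\xi=\sigma(y_k)(B_{t_{k+1}}-B_{t_k})=O(\sqrt h)$. Then
$$y_{k+1}=y_k+\xi+hb(y_k),\qquad x_{k+1}=x_k+\xi+hb(y_k)+\Delta D.$$
Using (4) and (8), and then (6), we get
$$
\Delta U=u(x_k+\xi)-u(x_k)-u(y_k+\xi)+u(y_k)+O(\sqrt h\,\rho)=\Gamma\cdot\xi+O(\sqrt h\,\rho).
$$
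This implies (10), because $\mathbb E_k(\Gamma\cdot\xi)^2\ge\lambda^2h\gamma^2$ and $(v+w)^2\ge\frac12v^2-w^2$.

Finally, (11) follows from (5), together with $R=O(\rho)$ and $\|u-\tilde u\|\le Ch\le C\rho^2$. ∎

## 4. Proof of the Theorem

Let $\nu$ be a stopping time for $(\mathcal F_{t_k})_k$ with values in $\{0,\dots,n\}$. For multi-indices $\alpha\in\mathbb N_0^{1+d}$ with $|\alpha|=p-1$, and bounded Borel $f$, set
$$
\mu_\alpha(f)=\mathbb E\sum_{k<\nu}Z_k^\alpha\,I_k(f).
$$
We compare the three quantities
$$
M=\mathbb E\rho_\nu^p,\qquad S=h\,\mathbb E\sum_{k<\nu}\rho_k^p,\qquad \Xi=\max_{|\alpha|=p-1}\ \sup_{\|f\|\le1}\mu_\alpha(f).
$$
They are finite because the coefficients are bounded. Each $\mu_\alpha$ is integration against a finite signed Borel measure on $\mathbb R^d$, and the inner supremum is its total variation. Hence $\Xi$ is unchanged if we allow only continuous $f$.

### Step 1. The classical estimate

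By Taylor's formula and (8),
$$
\mathbb E_k\Delta(\rho^p)=p\,\rho^{p-2}D\cdot\mathbb E_kI_k(b)+O(h\rho^p).
$$
Since $p$ is even, each component of $\rho^{p-2}D$ is a homogeneous polynomial of degree $p-1$ in $Z$. Multiply by the $\mathcal F_{t_k}$-measurable indicator $\mathbf 1_{\{k<\nu\}}$, sum over $k$ and take expectations. This gives
$$
M\le h^{p/2}+C\,\Xi+CS.\tag{12}
$$

### Step 2. The estimate for $\Xi$

Fix $\alpha$ and a continuous $\phi$ with $\|\phi\|\le1$, and construct $U_k$ from $\phi$ as above. Consider the homogeneous polynomial of degree $p$
$$
H(Z,U)=|Z|^{p-2}U^2-Z^\alpha U,\qquad (Z,U)\in\mathbb R^{1+d}\times\mathbb R.\tag{13}
$$
We write $D$ for the last $d$ coordinates of $Z$, and put $H_k=H(Z_k,U_k)$.

*Expansion.* By (7) and (8), the variables $Z_k,U_k,Z_{k+1},U_{k+1}$ are all $O(\rho)$. The second derivatives of $H$ at intermediate points are therefore $O(\rho^{p-2})$. Change first $U$, in which $H$ is quadratic, and then $Z$. With derivatives evaluated at $(Z_k,U_k)$, we obtain
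$$
\Delta H=\partial_UH\,\Delta U+\rho^{p-2}(\Delta U)^2+\nabla_DH\cdot\Delta D+O(\rho^{p-2})\,|\Delta D|\,\big(|\Delta D|+|\Delta U|\big).
$$
By (8) and (10), the last term is $O(h\rho^{p-1}(\rho+\gamma))$. To collect the first-order terms, define
$$
P(Z,U,z)=\nabla_DH(Z,U)\cdot b(z)+\partial_UH(Z,U)\,(\psi-\phi)(z).
$$
Since $|\partial_UH|\le C\rho^{p-1}$, (9) and (10) yield
$$
\mathbb E_k\Delta H\ge\mathbb E_kI_k\big(P(Z_k,U_k,\cdot)\big)+\tfrac12\lambda^2h\rho^{p-2}\gamma^2-Ch\rho^{p-1}\big(\tau^{-1/2}\rho+\gamma\big).\tag{14}
$$

*Elimination of $U$.* The function $P$ is a homogeneous polynomial of degree $p-1$ in $(Z,U)$. Its coefficients are Borel functions of $z$ bounded by $C$, and
$$P(Z,0,z)=Z^\alpha(\phi-\psi)(z).$$
Substitute $\nabla u(z)\cdot D$ for $U$. Every monomial that contained $U$ now contains a derivative of $u$. So, by (4),
$$
P\big(Z,\nabla u(z)\cdot D,z\big)=Z^\alpha\phi(z)+\sum_{|\beta|=p-1}Z^\beta f_\beta(z),\qquad \|f_\beta\|\le C\sqrt\tau,\tag{15}
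$$
where the Borel functions $f_\beta$ are deterministic and do not depend on $k$.

The functional $I_k$ evaluates its argument only at points $z$ with $|z-y_k|\le R$. Hence, by (11) and the mean value theorem, this substitution changes $I_k(P(Z_k,U_k,\cdot))$ by $O(h\rho^{p-1}(\rho+\gamma))$. This error can be included in the last term of (14).

The terms containing $\gamma$ can now be dropped, because
$$\tfrac12\lambda^2\gamma^2-C\rho\gamma\ge-\frac{C^2}{2\lambda^2}\,\rho^2.$$
Thus (14) and (15) give
$$
\mathbb E_k\Delta H\ge\mathbb E_k\Big[Z_k^\alpha I_k(\phi)+\sum_{|\beta|=p-1}Z_k^\beta I_k(f_\beta)\Big]-C\tau^{-1/2}h\rho_k^p.
$$

*Summation.* Sum over $k<\nu$ and take expectations, as in Step 1. Since $|\mu_\beta(f_\beta)|\le C\sqrt\tau\,\Xi$,
$$
\mu_\alpha(\phi)\le\mathbb E[H_\nu-H_0]+C\sqrt\tau\,\Xi+C\tau^{-1/2}S.
$$
By (7), $|H_k|\le C\sqrt\tau\,\rho_k^p$. Also $\rho_0=\sqrt h\le\rho_\nu$, so $\mathbb E[H_\nu-H_0]\le C\sqrt\tau\,M$. Taking the supremum over $\phi$ and $\alpha$, we conclude that
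$$
\Xi\le C\sqrt\tau\,(M+\Xi)+C\tau^{-1/2}S.\tag{16}
$$

### Step 3. Gronwall's lemma

By (12) and (16), there is $C_1=C_1(d,p,\lambda,\Lambda)\ge1$ such that
$$
M+\Xi\le h^{p/2}+C_1\sqrt\tau\,(M+\Xi)+C_1\tau^{-1/2}S.
$$
Put $\tau_0=(2C_1)^{-2}$. If $h\le\tau_0$, choose $\tau=h\lfloor\tau_0/h\rfloor\in[\tau_0/2,\tau_0]$. Then $M\le2h^{p/2}+CS$. Applied to the stopping times $\nu\wedge m$, this gives
$$
\mathbb E\rho_{\nu\wedge m}^p\le2h^{p/2}+Ch\sum_{k<m}\mathbb E\rho_{\nu\wedge k}^p,\qquad 0\le m\le n.
$$
The discrete Gronwall lemma yields
$$
\mathbb E\rho_\nu^p\le Ch^{p/2}\quad\text{for every stopping time }\nu\le n.\tag{17}
$$
If $h>\tau_0$, then (17) is immediate, since $\mathbb E\max_k\rho_k^p\le C$ by BDG.

### Step 4. The supremum in time

For $L>0$, let $\nu$ be the first $k$ with $\rho_k\ge L\sqrt h$, or $n$ if there is none. Then (17) gives
$$\mathbb P\big(\max_{k\le n}\rho_k\ge L\sqrt h\big)\le CL^{-p}.$$
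Using this bound with $p+2$ in place of $p$ and integrating the tail, we get $\mathbb E\max_k\rho_k^p\le Ch^{p/2}$. Finally, by (8),
$$
\mathbb E\sup_{t\le1}|X_t-X_t^n|^p\le C\,\mathbb E\max_{k\le n}\rho_k^p+C\sum_{k<n}h^{p/2}\,\mathbb E\rho_k^p\le C\big(h^{p/2}+h^{p-1}\big)\le Ch^{p/2}.
$$
This proves the Theorem. ∎

## 5. Two consequences

**Pathwise uniqueness.** The proof applies to any adapted solution $X$ and never uses uniqueness. Two solutions with the same initial point and the same Brownian motion are both limits of $X^n$, so they coincide. The argument therefore also proves the uniqueness part of Veretennikov's theorem under (A).

**Brownian quadrature.** For bounded Borel $f:\mathbb R^d\to\mathbb R$, let
$$J_n(f)=\int_0^1\big(f(B_t)-f(B_{\kappa_n(t)})\big)\,dt.$$
The remark in [5] cited above also asks for the sharp rate of $J_n(f)$, and records $(n^{-1}\log n)^{1/2}$ as the best known bound. For $p\ge2$ we have
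$$
(2n)^{-1/2}\le\sup_{\|f\|\le1}\big(\mathbb E|J_n(f)|^p\big)^{1/p}\le C(d,p)\,n^{-1/2}.
$$
For the upper bound, apply the Theorem in $\mathbb R^{d+1}$ with $x_0=0$, $\sigma=\mathrm{Id}$ and $b(x,x')=(0,f(x))$. The last coordinate of $X_1-X_1^n$ is then $J_n(f)$.

For the lower bound, take $f_L(x)=\cos(L\,e\cdot x)$ with $|e|=1$. As $L\to\infty$, the expectation $\mathbb E f_L(B_s)f_L(B_t)$ tends to $0$ if $s\ne t$, to $\frac12$ if $s=t>0$, and to $1$ if $s=t=0$. By dominated convergence, $\mathbb E J_n(f_L)^2\to(n+1)/(2n^2)\ge 1/(2n)$.
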